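\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\abcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dih}{Dih}

\begin{document}

\title{Lifts of arbitrary projective congruence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all subgroups of finite index in $\PSL_2(\Z)$ whose lifts to $\SL_2(\Z)$ are all congruence subgroups. Apart from the congruence groups containing an element of order $2$, which have a single lift, they form exactly $19$ conjugacy classes.

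For every $N$ we also find the largest possible number of congruence lifts of a group of level dividing $N$, and we decide whether such a group can have lifts avoiding $-1$ none of which is congruence. This first happens for $N=42$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\overline\Gamma$ be a subgroup of finite index in $\PSL_2(\Z)$, with preimage $\Gamma$ in $\SL_2(\Z)$. A \emph{lift} of $\overline\Gamma$ is a subgroup of $\SL_2(\Z)$ with image $\overline\Gamma$. We call $\overline\Gamma$ congruence if $\Gamma$ is. All lifts share their modular forms of even weight, but Kiming, Sch\"utt and Verrill \cite{KSV} discovered that a congruence group $\overline\Gamma$ can have noncongruence lifts.

They proved that $\overline{\Gamma(N)}$ has noncongruence lifts exactly when $N>2$, and that it has $1$, $3$, $5$ or $9$ congruence lifts according as $N=1$, $N>1$ is odd, $N=2$, or $N>2$ is even. They also treated many of the groups $\overline{\Gamma_0(N)}$ and $\overline{\Gamma_1(N)}$, and Kiming \cite{K} extended the analysis of these two families to all $N$. Algorithms for testing an individual lift are given in \cite{KSV} and \cite{HL}.
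\smallskip

The purpose of this paper is to treat arbitrary $\overline\Gamma$. To name the exceptional groups, put
\[
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad S'=T^2ST^{-2},
\]
and write $H^2$ for the subgroup generated by the squares in a group $H$.
\begin{itemize}
\item $X_2$ and $X_3$ are the normal subgroups of index $2$ and $3$ in $\SL_2(\Z)$.
\item $X_4$ and $X_5$ are the preimages in $\SL_2(\Z)$ of point stabilizers in the groups $\SL_2(\Z/4)/\{\pm1\}\cong S_4$ and $\PSL_2(\F_5)\cong A_5$.
\item $X_6$ is the kernel of the product of two cubic characters of $X_2$, one with kernel $\Gamma(2)$ and one with kernel $X_2\cap X_3$. The two possible groups are conjugate under $T$.
\item $\Delta$ is the kernel of a cubic character of $\Gamma_0(3)$ that is trivial on all elements of finite order.
\item $J=\langle S,S',T^4\rangle$ and $J_0=J\cap\Gamma(2)$, while $J_1$ is the kernel of the character of $J$ sending each of $S,S',T^4$ to $-1$.
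\end{itemize}

\begin{thm}\label{Thm:all}
All lifts of $\overline\Gamma$ are congruence if and only if either $\overline\Gamma$ is congruence and contains an element of order $2$, or $\Gamma$ is conjugate in $\SL_2(\Z)$ to one of the following $19$ groups.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|c|l|}
\hline
\text{lifts}&\text{groups, with their cusp widths}\\
\hline
2& X_2\ [2],\quad X_6\ [6],\quad X_2\cap X_5\ [10]\\
\hline
3& \Gamma_0(3)\ [1,3],\quad \Gamma_0(7)\ [1,7],\quad \Delta\ [3,9],\\
 & X_2\cap\Gamma_0(3)\ [2,6],\quad X_2\cap\Gamma_0(7)\ [2,14],\quad X_2\cap\Delta\ [6,18],\\
 & X_2\cap X_4\ [4,4],\quad X_4^2\ [8,8]\\
\hline
5& \Gamma(2)\ [2,2,2],\quad \Gamma_0(4)\ [1,1,4],\quad X_2\cap X_3\ [6]\\
\hline
9& \Gamma_0(8)\ [1,1,2,8],\quad J_0\ [2,2,4,4],\quad J_1\ [4,8]\\
\hline
17& \Gamma(2)\cap X_3\ [6,6,6],\quad \Gamma_0(4)\cap X_3\ [3,3,12]\\
\hline
\end{array}
\]
For every other $\overline\Gamma$ without elements of order $2$, at least half of the lifts not containing $-1$ are noncongruence.
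\end{thm}

\begin{thm}\label{Thm:count}
Let $N>1$, and let $t$ be the number of odd primes dividing $N$.
\smallskip

\noindent (i) The maximum number of congruence lifts of a group $\overline\Gamma\ge\overline{\Gamma(N)}$ is exactly
\[
\begin{cases}
1+2^{2t-1}&\text{if $N$ is odd},\\
1+2^{2t+2}&\text{if } N\equiv 2\pmod 4,\\
1+2^{2t+3}&\text{if } 4\mid N.
\end{cases}
\]

\noindent (ii) There is a group $\overline\Gamma\ge\overline{\Gamma(N)}$ which has lifts not containing $-1$, all of them noncongruence, if and only if $N$ is divisible by one of the following:
\begin{enumerate}
\item[(a)] four distinct primes;
\item[(b)] three distinct primes, one of which is $\equiv\pm1\pmod 8$;
\item[(c)] $4pq$, with $p,q$ distinct odd primes;
\item[(d)] $16p$, with $p\equiv\pm1\pmod 8$ prime;
\item[(e)] $32p$, with $p$ an odd prime.
\end{enumerate}
\end{thm}

Thus the numbers $3$, $5$, $9$ of \cite{KSV} are the largest possible at prime power level, while the number of congruence lifts is unbounded in general. The phenomenon in (ii) does not occur for $\Gamma(N)$, $\Gamma_0(N)$ or $\Gamma_1(N)$, by \cite[Theorem 1]{K}.

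The entry $\Gamma_0(7)$ corrects a small oversight in \cite[Theorem 2(iii)]{KSV} and \cite[Theorem 2]{K} (we quote the arXiv versions), according to which this group has a noncongruence lift. The formula in \cite{KSV} for the number of noncongruence lifts of $\overline{\Gamma_0(p)}$ in fact gives $0$ when $p=7$.
\smallskip

Our tool for Theorem \ref{Thm:all} is the group $\Gamma^2$. Its relevance was noticed in \cite{KSV}, where it is shown that $\Gamma(N)^2$ is congruence only for $N\le2$, and it underlies the counting in \cite{K}. We call $\Gamma$ \emph{saturated} if $\Gamma^2$ is congruence. This property passes to overgroups, and it remains restrictive when there are elements of order $4$. It can therefore be analysed from the top down.

\begin{prop}\label{Prop:sat}
There are exactly $28$ conjugacy classes of saturated subgroups of $\SL_2(\Z)$ containing $-1$. They are represented by the $19$ groups of Theorem \ref{Thm:all} and by
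\[
\SL_2(\Z),\quad \Gamma_0(2),\quad X_3,\quad X_4,\quad X_5,\quad J,\quad X_8,\quad X_8',\quad \Gamma_0(2)\cap X_3,
\]
where $X_8,X_8'$ are the two subgroups of index $2$ in $X_4$ other than $X_2\cap X_4$.
\end{prop}

All these groups have genus $0$ or $1$, so they occur in the tables of Cummins and Pauli \cite{CP}. Our proofs use neither these tables nor machine computation.

Section \ref{s:prelim} collects generalities on lifts. Section \ref{s:two} contains the $2$-adic results on which both theorems depend. In Section \ref{s:ex} we work out the basic examples, and Sections \ref{s:proof1} and \ref{s:proof2} contain the proofs of Theorems \ref{Thm:all} and \ref{Thm:count}.

\section{Preliminaries on lifts}\label{s:prelim}

From now on $\Gamma$ has finite index in $\SL_2(\Z)$ and contains $-1$. Since $\SL_2(\Z)$ is dense in $\SL_2(\widehat\Z)=\prod_p\SL_2(\Z_p)$, taking closures $\Gamma\mapsto\widehat\Gamma$ identifies congruence subgroups with open subgroups. For profinite groups, subgroups are closed and homomorphisms are continuous. Put $\rk H=\dim_{\F_2}H/H^2$. This is subadditive in extensions, and is at most the corresponding number for a Sylow $2$-subgroup. A \emph{quadratic character} is a homomorphism to a group of order $2$. It is \emph{odd} if it is nontrivial on $-1$, and \emph{even} otherwise.

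We use the following standard facts.
\begin{itemize}
\item The abelianization of $\SL_2(\Z_p)$ is $\Z/4$ for $p=2$, is $\Z/3$ for $p=3$, and is trivial otherwise. We fix a surjection $\tilde\eps:\SL_2(\Z_2)\to\Z/4$ and put $\eps=\tilde\eps\bmod 2$. Then $\eps(S)=1$ and $\tilde\eps(-1)=2$.
\item For $k\ge1$ let $K(p^k)$ be the kernel of $\SL_2(\Z_p)\to\SL_2(\Z/p^k)$. Its Frattini subgroup is $K(p^{k+1})$, with quotient $\mathfrak{sl}_2(\F_p)$.
\item For odd $p$ the Sylow $2$-subgroups of $\SL_2(\F_p)$ are generalized quaternion. Their order is $8$ if and only if $p\equiv\pm3\pmod 8$.
\item If $\Gamma$ is congruence, its level is the least common multiple of its cusp widths \cite{W}.
\end{itemize}
By the first fact, if $\Gamma$ has $2$-power level, then a homomorphism with congruence kernel from $\Gamma$ to a finite $2$-group extends to the closure of $\Gamma$ in $\SL_2(\Z_2)$.

Let $\mu$, $\gamma$, $\nu_\infty$, $\nu_2$, $\nu_3$ be the index, the genus, the number of cusps and the numbers of elliptic points of $\Gamma$. Put
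\[
\rho(\Gamma)=\rk\Gamma,\qquad \delta(\Gamma)=\rk\widehat\Gamma .
\]
The group $\overline\Gamma$ is the free product of a free group of rank $2\gamma+\nu_\infty-1$, of $\nu_2$ groups of order $2$ and of $\nu_3$ groups of order $3$. If $\nu_2>0$ then $-1\in\Gamma^2$, and if $\nu_2=0$ then $\Gamma\cong\{\pm1\}\times\overline\Gamma$. With the genus formula \cite[Proposition 1.40]{Sh} this gives
\begin{equation}\label{eq:rho}
\rho=2\gamma+\nu_\infty-1+\max(\nu_2,1)=1+\frac\mu6-\frac{2\nu_3}3+
\begin{cases}\nu_2/2&\text{if }\nu_2>0,\\ 1&\text{if }\nu_2=0.\end{cases}
\end{equation}

Parts (i) and (ii) of the next lemma restate \cite[Lemma 4]{KSV} and \cite[Proposition 1]{K}.

\begin{lem}\label{Lem:lifts}
Let $\Gamma$ be congruence.

\noindent (i) If $\nu_2>0$, then $\Gamma$ is the only lift of $\overline\Gamma$. If $\nu_2=0$, there are $2^{\rho-1}$ further lifts.

\noindent (ii) The number of congruence lifts other than $\Gamma$ is $2^{\delta-1}$ if $\widehat\Gamma$ has an odd quadratic character, and $0$ otherwise.

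\noindent (iii) We have $\delta\le\rho$, with equality if and only if $\Gamma$ is saturated. If $\nu_2=0$, this holds if and only if all lifts are congruence.

\noindent (iv) If $\Gamma$ is saturated, then so is every subgroup of $\SL_2(\Z)$ that contains $\Gamma$ or is conjugate to $\Gamma$ in $\GL_2(\Q)$.
\end{lem}

\begin{proof}
The lifts other than $\Gamma$ are the kernels of the odd quadratic characters. The quadratic characters form a space of dimension $\rho$, in which those with congruence kernel form a subspace of dimension $\delta$. The odd ones, if there are any, form the complement of a hyperplane, so they span the whole space. This proves (i)--(iii). Part (iv) holds because passing to overgroups and conjugating by $\GL_2(\Q)$ preserve the congruence property.
\end{proof}

\begin{lem}\label{Lem:sqrt}
Every square root of $-1$ in $\SL_2(\Z_p)$ is conjugate to $S$ if $p$ is odd, and to $\pm S$ if $p=2$. A congruence group $\Gamma$ has $\nu_2>0$ if and only if $-1$ is a square in $\widehat\Gamma$.
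\end{lem}

\begin{proof}
The condition $x^2=-1$ is equivalent to $\tr x=0$. It makes $\Z_p^2$ a free module of rank one over $\Z_p\otimes\Z[i]$, so $x$ is conjugate to $S$ in $\GL_2(\Z_p)$. The determinants $a^2+b^2$ of the matrices $a+bS$ include all units if $p$ is odd, and all units $\equiv1\pmod 4$ if $p=2$. Since $\abcd100{-1}$ conjugates $S$ to $-S$, the first claim follows. Hence if $-1$ is a square in $\widehat\Gamma$, then $hSh^{-1}\in\widehat\Gamma$ for some $h\in\SL_2(\widehat\Z)$, and by density we can take $h\in\SL_2(\Z)$. The converse is clear.
\end{proof}

\begin{lem}\label{Lem:cyclic}
Suppose that $\Gamma$ has $\gamma=\nu_2=0$ and $\nu_\infty=2$. If $\Gamma'\le\Gamma$ contains $-1$, has index $n$ and satisfies $\rho(\Gamma')\le2$, then $\Gamma'$ belongs to the cyclic covering of degree $n$ branched only at the two cusps. In particular $\Gamma'$ is normal in $\Gamma$, and either cusp stabilizer surjects onto $\Gamma/\Gamma'$.
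\end{lem}

\begin{proof}
By \eqref{eq:rho}, $\Gamma'$ has genus $0$ and two cusps. So the covering is totally ramified at both cusps, and by the Riemann--Hurwitz formula it is unramified elsewhere.
\end{proof}

\section{Subgroups of $\SL_2(\Z_2)$}\label{s:two}

\begin{lem}\label{Lem:rank}
Let $G\le\SL_2(\Z_2)$ be open with $-1\in G$. Then $\rk G\le4$. If $G$ has an element of order $3$, then $\rk G\le 2$. If $G$ surjects onto $\SL_2(\F_2)$, then $-1$ is a square in $G$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G$. Then $P_0=P\cap K(2)$ has index at most $2$ in $P$, and all its elements have trace $\equiv2\pmod4$. As $x^2+1=\tr(x)x$, squaring is two-to-one on $P_0$. Its Jacobian with respect to Haar measure is
\[
|\det(1+\operatorname{Ad}x^{-1})|_2=|2\tr(x)^2|_2=1/8 .
\]
So the squares of elements of $P_0$ fill a subset of $P^2\cap K(4)$ of measure $\vol(P_0)/16$. If $P=P_0$, this gives $[P:P^2]\le16$. If there is $g\in P\smallsetminus P_0$, then $g^2=\tr(g)g-1\notin K(4)$. So $P^2\cap K(4)$ has index at least $2$ in $P^2$, and again $[P:P^2]\le16$.

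Now let $R\in G$ have order $3$, and let $\mathcal N$ be the normalizer in $G$ of the Sylow subgroup $\langle R\rangle$. By the Frattini argument $G=G^2\mathcal N$, so $\rk G\le\rk\mathcal N$. The centralizer of $R$ lies in the group of norm one units of $\Z_2[R]$, which is $\langle -R\rangle\times\Z_2$. An element inverting $R$ anticommutes with $R-R^{-1}$, so it has trace $0$ and square $-1$. Whether or not $\mathcal N$ contains such an element, we get $\rk\mathcal N\le2$. If $G$ surjects onto $\SL_2(\F_2)$, then so does $\mathcal N$, and such an element exists.
\end{proof}

Put $U=T^2$, $W=T^4$ and $I=\langle S,U\rangle$. The group $I$ is the preimage of $\langle S\rangle\le\SL_2(\F_2)$, it is conjugate to $\Gamma_0(2)$, and $\overline I=\langle \overline S\rangle*\langle \overline U\rangle$. Its three subgroups of index $2$ are $\Gamma(2)$, a conjugate of $\Gamma_0(4)$, and $J$. We have
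\[
\overline J=\langle \overline S\rangle*\langle \overline{S'}\rangle*\langle \overline W\rangle .
\]
Comparing indices shows that $J$ consists of the matrices congruent to some $a+bS$ modulo $4$. Let $\cI$ and $\cJ$ be the closures of $I$ and $J$ in $\SL_2(\Z_2)$. Then $\cI$ is a Sylow $2$-subgroup. Put
\[
\cJ^+=\{x\in\cJ:\ x\equiv1\text{ or }x\equiv-1+2S \pmod 4\}.
\]
We have $\cJ=\langle S\rangle\ltimes\cJ^+$ and $\cJ\cap K(2)=\pm\cJ^+$. From $\det x=1$ one finds $\tr x\equiv2\pmod 8$ for $x\in\cJ^+$. Elements $g\in\cJ\smallsetminus K(2)$ have trace divisible by $4$, so $-g^2\in K(4)$.

The next lemma produces characters from traces.

\begin{lem}\label{Lem:trace}
Let $g\in\cJ\smallsetminus K(2)$, and let $H\le\cJ^+$ be normalized by $g$ and contain $-g^2$. Suppose that $f(x)=2^{-m}\tr(gx)$ is integral on $H$. Put
\[
F(x)=f(x)-f(1),\qquad \beta(x,y)=F(xy)-F(x)-F(y).
\]

\noindent (a) Modulo $4$, the map $\beta$ is alternating and is a homomorphism in each variable.

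\noindent (b) If $\beta$ takes only even values, there is a $g$-invariant homomorphism $\lambda:H\to\Z/4$ with $\lambda\equiv F\pmod2$ and $\lambda(-g^2)=2f(1)$.

\noindent (c) If $g=S$ and $m\le3$, then $\beta$ takes only even values.
\end{lem}

\begin{proof}
(a) Extend $f$ linearly, so that $\beta(x,y)=f((x-1)(y-1))$. Let $\mathfrak a$ be the $\Z_2$-span of the $x-1$ with $x\in H$. It is closed under multiplication, $f$ is integral on it, and all its elements have trace divisible by $8$. The identity
\[
XY+YX=\tr(X)Y+\tr(Y)X+\tr(XY)-\tr(X)\tr(Y)
\]
gives $f(XY)\equiv-f(YX)\pmod 8$ for $X,Y\in\mathfrak a$. Rotating a product $XYZ$ three times, we obtain $f(XYZ)\equiv0\pmod4$ for $X,Y,Z\in\mathfrak a$. Since $xy-1=(x-1)+(y-1)+(x-1)(y-1)$, it follows that $\beta$ is a homomorphism in each variable modulo $4$. It is alternating because $(x-1)^2=(\tr x-2)x$.
\smallskip

(b) Let $V$ be the quotient of $H$ by the radical of $\beta/2\bmod 2$. This is a finite $\F_2$-vector space. Cyclicity of the trace gives $\beta(y,gxg^{-1})=\beta(x,y)$, so $g$ acts trivially on $V$. From $-g^2-1=-\tr(g)g$ we get, modulo $8$,
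\[
\beta(-g^2,y)=f(1)\tr(-g^2(y-1))\equiv0,\qquad F(-g^2)=f(1)\tr(-g^2)\equiv2f(1).
\]
In particular $-g^2$ is trivial in $V$. Choose a quadratic form $q$ on $V$ with polar form $\beta/2$. As $F$ is $g$-invariant, $\lambda=F+2q$ has the required properties.
\smallskip

(c) Let $x\in H$ and $y\in H\cap K(4)$. Since $x-1\equiv0$ or $2S-2\pmod4$, the number $2^m\beta(x,y)$ is congruent modulo $16$ to $0$ or to $-2\tr(y-1)-2\tr(Sy)$. Hence $\beta(x,y)$ is even. The radical of the alternating form $\beta\bmod2$ therefore has index at most $2$, so the form vanishes.
\end{proof}

\begin{prop}\label{Prop:2adic}
Let $P\le\SL_2(\Z_2)$ be an open pro-$2$ subgroup containing $-1$. If $-1$ is not a square in $P$, then $P$ has an odd quadratic character.
\end{prop}

\begin{proof}
After conjugation $P$ is a proper subgroup of $\cI$, so it lies in a subgroup of index $2$. The groups $\Gamma(2)$ and $\Gamma_0(4)$ have the odd character $\abcd abcd\mapsto a\bmod4$. So we may assume $P\le\cJ$ and $P\not\le K(2)$. Put $H=P\cap\cJ^+$.

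The trace has no zero on the compact set $P\smallsetminus K(2)$. Choose $g$ in this set such that the valuation $m$ of $\tr g$ is maximal. We claim that $\tr(gy)$ has valuation $m$ for every $y\in H$. Suppose it has valuation $k<m$, and use
\[
\tr(gy^2)=\tr(y)\tr(gy)-\tr(g).
\]
This has valuation $k+1$ if $k<m-1$, and valuation greater than $m$ if $k=m-1$. Repeated squaring of $y$ thus contradicts maximality.

In the notation of Lemma \ref{Lem:trace}, $f$ is therefore odd on $H$, so $F$ and $\beta$ are even. Then $\chi=(-1)^{\lambda/2}$ is a $g$-invariant character of $H$ with $\chi(-g^2)=-1$. Extend it to $\pm H$ by $\chi(-1)=-1$. Now $\chi(g^2)=1$, so it extends further to $P$ with $\chi(g)=1$.
\end{proof}

\section{Examples}\label{s:ex}

The following invariants are read off from the definitions and from \eqref{eq:rho}.
\[
\begin{array}{|c|ccccccccc|}
\hline
 &X_2&I&X_4&J&X_3&\Gamma_0(3)&\Delta&X_5&\Gamma_0(7)\\
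\hline
\mu&2&3&4&6&3&4&12&5&8\\
\nu_2&0&1&2&2&3&0&0&1&0\\
\nu_3&2&0&1&0&0&1&3&2&2\\
\rho&1&2&2&3&3&2&2&1&2\\
\hline
\end{array}
\]

\begin{ex}\label{ex:odd}
The group $\overline{\Gamma_0(3)}\cong\Gamma_1(3)$ is isomorphic to $\Z*\Z/3$. Its homomorphisms to $\Z/3$ are therefore spanned by $\abcd abcd\mapsto b$ and $\abcd abcd\mapsto c/3$. So $\Delta$ is congruence of level $9$.

If the level of $\Gamma$ is a power of an odd prime $p$, then $\delta(\Gamma)=1+\rk(\Gamma\bmod p)$. For $X_3$, $\Gamma_0(3)$, $\Delta$, $X_5$, $\Gamma_0(7)$ the groups $\Gamma\bmod p$ are $Q_8$, $\Z/6$, $\Z/6$, $\SL_2(\F_3)$ and a Borel subgroup. This gives $\delta=3,2,2,1,2$, so these five groups are saturated.
\end{ex}

\begin{ex}\label{ex:J}
The groups $\overline{\Gamma_0(8)}$, $\overline{J_0}$, $\overline{J_1}$ are torsion-free of index $12$, so $\rho=4$ for each. On $\Gamma_0(8)$, the quantities $a\bmod8$, $b\bmod2$ and $c/8\bmod2$ provide four independent quadratic characters. So $\Gamma_0(8)$ is saturated, as is known from \cite{KSV}.

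The three subgroups of index $2$ in $\Gamma(2)$ containing $-1$ correspond to the three pairs of cusps, and are conjugate in $\SL_2(\Z)$. One is $J_0$. Another is $\Gamma(2)\cap\Gamma_0(4)$, which is conjugate to $\Gamma_0(8)$ in $\GL_2(\Q)$. Hence $J_0$ is saturated, and so are $J$ and $\Gamma(2)$.

Define $\theta:J\to\Z/2$ by $\theta(S)=\theta(S')=0$ and $\theta(W)=1$. Then $J_0=\ker\eps$ and $J_1=\ker(\eps+\theta)$. Apply Lemma \ref{Lem:trace} with $g=S$, $H=\cJ^+$, $m=2$, and extend $\lambda$ by $\lambda(S)=0$. We obtain a homomorphism $\tilde\theta:\cJ\to\Z/4$. It lifts $\theta$, because $F(W)=1$ and $\tr S'=0$.

Next let $\Dih_8$ be the dihedral group of order $8$, generated by a rotation $r$ and a reflection $\sigma$, and define
\[
\pi:J\to\Dih_8,\qquad \pi(S)=\pi(S')=r,\quad\pi(W)=\sigma .
\]
This lifts $(\eps,\theta)$. It maps $J_0$ into the four-group $\langle r^2,\sigma\rangle$, so its kernel contains $J_0^2$ and is congruence.

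We can now exhibit four independent congruence quadratic characters of $J_1$. Restriction from $J$ gives a two-dimensional space of even, $J$-invariant characters. The restriction of $\tilde\eps+\tilde\theta$ is quadratic, odd and $J$-invariant. Finally $\pi(J_1)=\langle r^2,r\sigma\rangle$ is a noncentral four-group, which yields a character that is not $J$-invariant. So $J_1$ is saturated.
\end{ex}

\begin{ex}\label{ex:Y}
We have $X_2\cap X_4=\langle -R\rangle\ltimes\Gamma(4)$ with $R$ of order $3$. This group has genus $0$, $\nu_2=0$ and two cusps of width $4$. Let $Y_n$ be its subgroup belonging to the cyclic covering of degree $n$ branched at the cusps; thus $Y_1=X_2\cap X_4$. Each $Y_n$ has $\rho=2$, and $Y_{2n}$ is its only subgroup of index $2$ containing $-1$. In particular $X_4^2=Y_2$. Since $\overline{Y_1}=\langle\overline W\rangle*\Z/3*\Z/3$, every surjection $\overline{Y_1}\to\Z/2^k$ has kernel $\overline{Y_{2^k}}$.

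The map $1+4X\mapsto\tr(RX)\bmod4$ is an $R$-invariant homomorphism $\Gamma(4)\to\Z/4$ which sends $W$ to a generator. It extends to $\overline{Y_1}$, so $Y_4$ is congruence. As $\tilde\eps$ restricts to an odd quadratic character of $X_2$, it follows that $Y_2$ is saturated.

On the other hand, $Y_8$ is noncongruence. Otherwise it contains $\Gamma(32)$. Let $\chi:Y_1\to\Z/8$ have kernel $Y_8$ and $\chi(W)=1$. Since $R$ permutes the three nonzero nilpotent matrices over $\F_2$, we have
\[
\prod_{i=0}^2R^iW^4R^{-i}\equiv\begin{pmatrix}17&0\\0&17\end{pmatrix}\equiv\left[W,\abcd1041\right]\pmod{32}.
\]
Applying $\chi$ gives $12\equiv0\pmod8$, a contradiction.
\end{ex}

\section{Proof of Theorem \ref{Thm:all}}\label{s:proof1}

By Lemma \ref{Lem:lifts}, Theorem \ref{Thm:all} follows from Proposition \ref{Prop:sat} by selecting the groups with $\nu_2=0$. We prove the proposition, beginning with prime power levels.

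\begin{lem}\label{Lem:odd}
Up to conjugacy, the saturated groups of level $p^k>1$ with $p$ odd are $X_3$, $\Gamma_0(3)$, $\Delta$, $X_5$ and $\Gamma_0(7)$.
\end{lem}

\begin{proof}
These groups are saturated by Example \ref{ex:odd}. Let $\Gamma$ be saturated of level $p^k$, with image $H$ in $\PSL_2(\F_p)$. Then $\Gamma'=\Gamma\,\Gamma(p)$ is saturated too. By Dickson's theorem \cite[II.8.27]{H}, a proper subgroup of $\PSL_2(\F_p)$ of order divisible by $p$ lies in a Borel subgroup. A subgroup of order prime to $p$ is cyclic of order dividing $(p\pm1)/2$, dihedral of order dividing $p\pm1$, or one of $A_4,S_4,A_5$.

Suppose first that $\Gamma\le\Gamma_0(p)$. Then $\Gamma_0(p)$ is saturated with $\delta=2$, so it has $\gamma=\nu_2=0$, and $p\in\{3,7\}$. Now $|H|$ is odd, so $\rho(\Gamma)=\delta(\Gamma)=2$. By Lemma \ref{Lem:cyclic}, $\Gamma_0(p)/\Gamma$ is cyclic and generated by $T$, and its order $n$ is a power of $p$. In the $p$-adic closure of $\Gamma_0(p)$, the matrix $\abcd200{1/2}$ conjugates $T$ to $T^4$. So $n\mid3$, and $\Gamma$ is $\Gamma_0(3)$, $\Gamma_0(7)$ or $\Delta$.

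Suppose next that $p\nmid|H|$. The involutions of $\PSL_2(\F_p)$ are conjugate, with centralizers of order $e=p\pm1\equiv0\pmod4$. If $H$ has $i$ involutions, then $\Gamma'$ has
\[
\nu_\infty=\frac{p^2-1}{2|H|},\qquad \nu_2=\frac{ei}{|H|}.
\]
If $H$ is cyclic, then $\delta(\Gamma')\le2$, while either $\nu_\infty\ge4$, or $p=3$ and $\nu_\infty=\nu_2=2$. Both contradict \eqref{eq:rho}. In the other cases $|H|$ is even, so $\delta(\Gamma')=1+\rk H$, and saturation requires
\[
\nu_\infty+\nu_2\le2+\rk H .
\]
For dihedral $H$ we have $\nu_2\ge1+\rk H$. This forces $\nu_\infty=1$, so $p=3$ and $\Gamma'=X_3$. For $H=A_4$ we get $\nu_\infty=1$, so $p=5$ and $\Gamma'=X_5$. For $S_4$ and $A_5$ we have $e\ge8$, so $\nu_2\ge3$ and $\nu_2\ge2$ respectively, and the inequality fails.

It remains to show that $\Gamma=\Gamma'$ when $\Gamma'$ is $\SL_2(\Z)$, $X_5$ or $X_3$. Otherwise we may enlarge $\Gamma$ to a maximal subgroup of $\Gamma'$. Note that $\delta(\Gamma)=\delta(\Gamma')$. As $K(p^2)$ is the Frattini subgroup of $K(p)$, the group $\Gamma$ contains $\Gamma(p^2)$, and it meets $\Gamma(p)/\Gamma(p^2)=\mathfrak{sl}_2(\F_p)$ in a maximal $H$-submodule.

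For $\SL_2(\Z)$ and $X_5$ this module is irreducible. Then $[\Gamma':\Gamma]=p^3$ and all cusp widths divide $p^2$, so $\rho(\Gamma)\ge\nu_\infty\ge p>1=\delta(\Gamma)$. For $X_3$ the module is the sum of the three nontrivial characters of the four-group $H$. So $X_3$ acts on the cosets of $\Gamma$ by affine maps of $\F_3$, with one of these characters as linear part. The elements $T^jST^{-j}$, $j=0,1,2$, represent both the three elliptic points of $X_3$ and the three involutions of $H$. Two of them fix one coset each, and the third fixes all three. Hence $\rho(\Gamma)\ge\nu_2=5>3=\delta(\Gamma)$.
\end{proof}

\begin{lem}\label{Lem:even}
Up to conjugacy, the saturated groups of level $2^k\ge1$ are
\[
\SL_2(\Z),\ X_2,\ X_4,\ X_8,\ X_8',\ Y_1,\ Y_2,\qquad I,\ \Gamma(2),\ \Gamma_0(4),\ J,\ \Gamma_0(8),\ J_0,\ J_1 .
\]
\end{lem}

\begin{proof}
Each of these contains $Y_2$, $\Gamma_0(8)$, $J_0$ or $J_1$, and so is saturated. Conversely let $\Gamma$ be saturated of $2$-power level.

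Suppose first that the image of $\Gamma$ in $\SL_2(\F_2)$ is a $2$-group. After conjugation, $\Gamma$ is joined to $I$ by a chain of saturated groups, each of index $2$ in the next. The first step leads to $\Gamma(2)$, $\Gamma_0(4)$ or $J$, up to conjugacy. From $\Gamma(2)$ the next step leads to a conjugate of $J_0$. From $\Gamma_0(4)$ it leads to $\Gamma(2)\cap\Gamma_0(4)$ or to a conjugate of $\Gamma_0(8)$, because $\Gamma_0(2)$ interchanges the two cusps of width $1$.

Describe a character $J\to\Z/2$ by its values on $(S,S',W)$. Conjugation by $U$ interchanges the first two values. The characters $(1,1,0)$ and $(1,1,1)$ give $J_0$ and $J_1$. The others do not give saturated groups:
\begin{itemize}
\item The kernel of $(0,0,1)$ has $\nu_2=4$ and $\rho=5$, whereas $\delta\le4$ by Lemma \ref{Lem:rank}.
\item The kernel of $(0,1,0)$ is $\langle S\rangle\Gamma(4)$, with $\nu_2=2$ and $\rho=4$. As $S$ acts nontrivially on $K(4)/K(8)$, it has $\delta\le3$.
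\item Conjugation by $1+S\in\GL_2(\Q)$ fixes $S$ and sends $U$ to $(US)^{-1}$. It thus normalizes $J$, sends $S'$ to a $J$-conjugate of $S'$, and sends $W$ to $(S'WS)^{-1}$. So it interchanges the kernels of $(0,1,0)$ and $(0,1,1)$.
\end{itemize}
A third step would lead to a group with $\mu=24$, $\nu_2=\nu_3=0$ and $\rho=6$, which Lemma \ref{Lem:rank} excludes.

Now suppose that the image of $\Gamma$ in $\SL_2(\F_2)$ has order divisible by $3$. Then $\rho(\Gamma)\le2$ by Lemma \ref{Lem:rank}. If the image of $\Gamma$ in $S_4$ contains $A_4$, then $\Gamma\ge\Gamma(2)$, because $K(4)$ is the Frattini subgroup of $K(2)$. So $\Gamma$ is $X_2$ or $\SL_2(\Z)$. Otherwise we may assume $\Gamma\le X_4$.

If $\Gamma\le Y_1$, then $\Gamma=Y_n$ by Lemma \ref{Lem:cyclic}, with $n$ a power of $2$. Since $Y_{2n}\ge\Gamma^2$ is congruence, Example \ref{ex:Y} gives $n\le2$.

If $\Gamma\not\le Y_1$, then $\nu_2>0$ by Lemmas \ref{Lem:rank} and \ref{Lem:sqrt}. So $\gamma=0$ and $\nu_\infty+\nu_2\le3$. All cusp widths are even, so the double covering defined by $\Gamma\cap X_2$ is branched exactly at the $\nu_2$ elliptic points of order $2$. Hence $\nu_2=2$ and $\nu_\infty=1$, and $\Gamma\cap X_2$ has genus $0$ and two cusps. Thus $\Gamma\cap X_2=Y_n$ with $n$ a power of $2$, and $\Gamma^2=Y_{2n}$. Again $n\le2$, so $\Gamma$ contains $X_4^2$ and is one of $X_4,X_8,X_8'$.
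\end{proof}

Now let $\Gamma$ be any saturated group. Let $G=\widehat\Gamma$, let $G_p$ be its projection to $\SL_2(\Z_p)$, and let $\Gamma_p$ be the preimage of $G_p$ in $\SL_2(\Z)$. Put $\Pi=\prod_pG_p$. The groups $\Gamma_p$ and all their intersections contain $\Gamma$, so they are saturated. We apply the notation $\rho,\delta,\nu_i$ also to open subgroups of $\SL_2(\widehat\Z)$.

\begin{lem}\label{Lem:prod}
The saturated groups with $G=\Pi$ whose level is not a prime power are, up to conjugacy, the intersections of $X_2$ with $\Gamma_0(3)$, $\Delta$, $X_5$ or $\Gamma_0(7)$, and the intersections of $X_3$ with $X_2$, $I$, $\Gamma(2)$ or $\Gamma_0(4)$.
\end{lem}

\begin{proof}
By density, the conjugacy class of $\Gamma$ is determined by those of the $\Gamma_p$. We have $\delta=\sum_p\rk G_p$. The numbers $\mu,\nu_2,\nu_3$ count fixed points on a product of coset spaces, so they are multiplicative. From \eqref{eq:rho} we obtain the following pairs $(\rho,\delta)$ for intersections.
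\[
\begin{array}{|c|ccccc|}
\hline
\cap&I&X_4&X_3&\Gamma_0(3)&X_5\\
\hline
\Gamma_0(3)&(4,3)&(4,3)&&&\\
X_5&(4,2)&(4,2)&(5,3)&(4,2)&\\
\Gamma_0(7)&(6,3)&(6,3)&(6,4)&(6,3)&(6,2)\\
\hline
\end{array}
\]
None of these is saturated. By Lemma \ref{Lem:odd}, there is therefore only one odd $p$ with $\Gamma_p\ne\SL_2(\Z)$. Every group in Lemma \ref{Lem:even} other than $\SL_2(\Z)$ and $X_2$ is conjugate into $I$ or $X_4$. So $\Gamma_2=X_2$ unless $\Gamma_p=X_3$. The intersection $X_2\cap X_5$ has $\rho=\delta=1$, and the intersections of $X_2$ with $\Gamma_0(3)$, $\Delta$, $\Gamma_0(7)$ have $\rho=\delta=2$.

Finally, if the saturated group $\Gamma_2$ has invariants $(\mu,\nu_2,\nu_3)$, then $\Gamma_2\cap X_3$ has invariants $(3\mu,3\nu_2,0)$ and $\delta=\rho(\Gamma_2)+2$. For this intersection
\[
\rho-\delta=(\mu+3\nu_2+2\nu_3-6)/3 ,
\]
which vanishes exactly for $\Gamma_2=\SL_2(\Z),X_2,I,\Gamma(2),\Gamma_0(4)$.
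\end{proof}

\begin{lem}\label{Lem:nonprod}
Up to conjugacy, $X_6$ is the only saturated group with $G\ne\Pi$.
\end{lem}

\begin{proof}
Let $M$ be a maximal subgroup of $\Pi$ containing $G$. It is saturated and surjects onto every $G_p$. We first show that $M$ is normal of prime index.

In the primitive action on $\Pi/M$, each $G_p$ acts trivially or transitively, and at least two act transitively. The images $A,A'$ of two such factors commute. So they are regular and isomorphic, and each is the centralizer of the other. If $A$ were nonabelian, the other factors would act through the centre of $A$, hence trivially, and primitivity would force $A$ to be simple. This is impossible, since by Lemma \ref{Lem:odd} the only possible nonabelian simple quotient of $G_p$ is $\PSL_2(\F_p)$. So $A$ is abelian and is the whole image of $\Pi$.

Thus $M$ is the kernel of a character $\chi=\prod\chi_p$ of prime order $\ell$, with at least two $\chi_p$ nontrivial. Each $G_p$ is perfect or a pro-$\{2,3,p\}$ group, so $\ell\in\{2,3\}$.
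\smallskip

\emph{The case $\ell=2$.} Here $\chi=\chi_2\chi_p$, where $p$ is the only odd prime with $G_p\ne\SL_2(\Z_p)$. The groups listed in Example \ref{ex:odd} show that $\rk(\ker\chi_p)=\rk G_p-1$. So
\[
\delta(M)\le\rk G_2+\rk(\ker\chi_p)=\rho(\Pi)-1 .
\]
But $\rho(M)\ge\rho(\Pi)$. Indeed, if $\nu_2(\Pi)=0$ then $\rho=2\gamma+\nu_\infty$ cannot decrease in a covering. Otherwise $\Pi$ belongs to $X_3$ or $I\cap X_3$, with $\rho=3$ or $4$, and \eqref{eq:rho} gives $\rho(M)\ge3$ or $\rho(M)\ge5$ respectively. So this case does not occur.
\smallskip

\emph{The case $\ell=3$.} The subgroup $\prod\ker\chi_p$ has odd index in $M$, so it surjects onto $M/M^2$. On each $\ker\chi_p$, conjugation by an element of $\Pi$ agrees with conjugation by an element of $M$. So $M/M^2$ is central of index $3$ in $\Pi/M^2$, whence $\delta(M)=\delta(\Pi)$. Therefore $\rho(M)=\rho(\Pi)$.

The group $G_2$ has a cubic character only if $\Gamma_2$ is conjugate to $X_2$, $Y_1$ or $Y_2$, and $X_3$ has none. By the preceding lemmas, $\Pi$ belongs to one of
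\[
X_5,\ \ X_2,\ \ X_2\cap X_5,\ \ Y_1,\ \ Y_2,\ \ \Gamma_0(7),\ \ X_2\cap\Gamma_0(3),\ \ X_2\cap\Delta,\ \ X_2\cap\Gamma_0(7).
\]
For $X_5$ we get $\rho(M)\ge\nu_2(M)=3>\rho(\Pi)$. The other groups have $\nu_2=0$ and $\nu_3>0$. Fix $R=\abcd0{-1}1{-1}$. The elliptic points of $\Pi$ correspond to the cosets $\Pi h$ with $hRh^{-1}\in\Pi$. Let $k$ be the number of them with $\chi(hRh^{-1})\ne1$. Then $\nu_3(M)=3(\nu_3(\Pi)-k)$, so
\begin{equation}\label{eq:k}
\rho(M)-2=3(\rho(\Pi)-2)+2k .
\end{equation}
Hence $k=2-\rho(\Pi)$.

Choose $p\ne3$ with $\chi_p\ne1$. The Sylow $3$-subgroups of $G_p$ have order $3$, so the local values $\chi_p(h_pRh_p^{-1})$ are primitive cube roots of unity. Moreover $R$ is conjugate to $R^{-1}$ in $\SL_2(\Z_p)$, since $\abcd0110$ inverts $R$ and $-1$ is a norm from $\Z_p[R]$. So the two primitive roots occur equally often, and $k\ge\nu_3(\Pi)/2$. This leaves only $\Pi=\widehat{X_2}$, and then $M$ belongs to a conjugate of $X_6$. For that group $\chi_3(R)\ne1$, so $k=1$, and \eqref{eq:k} gives $\rho(X_6)=1$. As $\tilde\eps$ restricts to a nontrivial quadratic character, $X_6$ is saturated.
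\smallskip

It remains to show that $G=M$. Let $G'$ be the projection of $G$ to $\prod_{p>2}\SL_2(\Z_p)$. Applying what we have proved to the saturated group $\SL_2(\Z_2)\times G'$ shows that $G'$ is the whole product. By Goursat's lemma, $G$ is the fibre product of $G_2$ and $G'$ over a common quotient $Q$, of order $3\cdot2^a$. Being solvable, $Q$ is a quotient of $\SL_2(\Z_3)$. It is even a quotient of $\SL_2(\F_3)$, since $\mathfrak{sl}_2(\F_3)$ is irreducible.

If $G\ne M$, then $Q$ surjects onto $A_4$, and the fibre product $G''\ge G$ over $A_4$ is saturated. An element of order $3$ in $M\cap\SL_2(\Z)$ acts on $M/G''\cong\F_2^2$ by an affine map with linear part of order $3$, so it has one fixed point. Thus $G''$ has $(\mu,\nu_2,\nu_3)=(24,0,3)$ and $\rho=4$. But $\delta(G'')\le\rk G_2+\rk(\pm K(3))=2$, a contradiction.
\end{proof}

Lemmas \ref{Lem:odd}--\ref{Lem:nonprod} give $5+14+8+1=28$ groups. They are distinguished by their cusp widths and numbers of elliptic points, except for $X_8$ and $X_8'$. An element conjugating $X_8$ to $X_8'$ would normalize $X_8\Gamma(4)=X_4=X_8'\Gamma(4)$. It would therefore lie in $X_4$, in which $X_8$ is normal. So these two are not conjugate either. This proves Proposition \ref{Prop:sat} and Theorem \ref{Thm:all}. \qed

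\section{Proof of Theorem \ref{Thm:count}}\label{s:proof2}

Let $2^s$ be the exact power of $2$ dividing $N$. For $\Gamma\ge\Gamma(N)$ we have
\[
\widehat\Gamma=G\times\prod_{p\nmid N}\SL_2(\Z_p),\qquad G\le\prod_{p\mid N}\SL_2(\Z_p).
\]

\begin{proof}[Proof of (i)]
For odd $p$, every subgroup of $\SL_2(\Z_p)$ has $\rk\le2$, since its Sylow $2$-subgroups are cyclic or generalized quaternion. The projection of $\widehat\Gamma$ to $\SL_2(\Z_2)$ has $\rk=1$ if $s=0$. It has $\rk\le3$ if $s=1$, by \eqref{eq:rho}, and $\rk\le4$ in general, by Lemma \ref{Lem:rank}. So $\delta\le2t+1$, $2t+3$, $2t+4$ respectively.

Suppose that $s=0$ and $\delta=2t+1$. By subadditivity, $G\cap\SL_2(\Z_p)$ has $\rk=2$ for each $p\mid N$, so it contains an element of order $4$. Then $-1$ is a square in $\widehat\Gamma$, and there is only one lift. The upper bounds now follow from Lemma \ref{Lem:lifts}(ii).

To attain them, take $G=\prod_{p\mid N}G_p$, with $G_p$ the preimage of $Q_8\le\SL_2(\F_p)$ for odd $p$. Take $G_2=K(2)$ if $s=1$, and $G_2=\pm K(4)$ if $s\ge2$. If $s=0$, replace one $G_p$ by $\pm K(p)$. In each case there is an odd quadratic character, and $\delta=2t$, $2t+3$, $2t+4$ for $s=0$, $s=1$, $s\ge2$.
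\end{proof}

Call a group containing $-1$ \emph{obstructed} if $-1$ is not a square in it and yet it has no odd quadratic character. By Lemmas \ref{Lem:lifts} and \ref{Lem:sqrt}, part (ii) asks when $G$ can be obstructed. Reducing the components at odd $p$ modulo $p$ does not affect this property, because the kernel is a pro-odd group. Our examples come from the following construction.

\begin{lem}\label{Lem:constr}
Let $B$ be an open subgroup of a finite product of groups $\SL_2(\Z_\ell)$, and suppose that $E=\{e\in B:e^2=-1\}$ is nonempty. Let $D\le\SL_2(\F_p)$ with $p$ odd, and let $\varphi:B\to D/D^2$ be surjective. Assume one of the following.
\begin{enumerate}
\item $D\cong\Z/4$ or $Q_8$, the map $\varphi$ is trivial on $E$, and $\varphi$ does not lift to a homomorphism $B\to D$.
\item $D\cong Q_{16}$, we have $\varphi(E)=\{xD^2\}$ with $x$ of order $8$, and $\varphi$ does not lift to a homomorphism $B\to D/\{\pm1\}$.
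\end{enumerate}
Then $P=\{(b,d)\in B\times D:\varphi(b)=dD^2\}$ is obstructed. If $D$ is nonabelian, the non-lifting condition holds whenever an abelian subgroup of $B$ surjects onto $D/D^2$.
\end{lem}

\begin{proof}
The coset $\varphi(e)$, for $e\in E$, contains no element of order $4$. So $(-1,-1)$ is not a square in $P$. Suppose that $\chi$ is an odd quadratic character of $P$.

In case (1), $(-1,1)=(e,1)^2$, so $\chi(1,-1)=-1$. Then $\ker\chi$ is the graph of a lift $B\to D$. In case (2), $(1,-1)=(1,x^2)^2$ and $(-1,x^2)=(e,x)^2$. So $\chi(1,-1)=1$ and $\chi(1,x^2)=\chi(-1,1)=-1$. Then $\ker\chi$ defines a lift $B\to D/\{\pm1\}$.

For the last claim, a lift would map the abelian subgroup onto a nonabelian group of order $8$.
\end{proof}

\begin{proof}[Proof of (ii), sufficiency]
For a prime $\ell$, let $B_\ell\le\SL_2(\Z_\ell)$ be the preimage of $\langle S\bmod\ell\rangle$, and let $\eps_\ell:B_\ell\to\Z/2$ have kernel $\pm K(\ell)$. Thus $B_2=\cI$. Every square root of $-1$ in $B_\ell$ has $\eps_\ell=1$. We apply Lemma \ref{Lem:constr} in each of the five cases. In (a)--(d) we identify $D/D^2$ with $(\Z/2)^2$, in such a way that $\varphi(E)=\{xD^2\}$ when $D=Q_{16}$.
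\smallskip

(a) Let the primes be $\ell_1,\ell_2,\ell_3,p$ with $p$ odd. Take $B=\prod B_{\ell_i}$, $D=Q_8$ and $\varphi=(\eps_{\ell_1}+\eps_{\ell_2},\ \eps_{\ell_2}+\eps_{\ell_3})$. The abelian subgroup is $\langle S\rangle\times\langle S\rangle\times\langle S\rangle$.
\smallskip

(b) Let the primes be $\ell_1,\ell_2,p$ with $p\equiv\pm1\pmod8$. Take $B=B_{\ell_1}\times B_{\ell_2}$, $D=Q_{16}$ and $\varphi=(\eps_{\ell_1},\eps_{\ell_2})$. The abelian subgroup is $\langle S\rangle\times\langle S\rangle$.
\smallskip

(c) Let $\eta:\cI\to\Z/2$ have kernel $\cJ\ge K(4)$. An element $\abcd abc{-a}$ of $\cI$ has $a$ even and $bc\equiv-1\pmod4$, so it lies in $\cJ$. Take $B=\cI\times B_q$, $D=Q_8$ and $\varphi=(\eta,\ \eps_2+\eps_q)$. The abelian subgroup is $\langle U\rangle\times\langle S\rangle$.
\smallskip

(d) Let $O$ be the centralizer of $S$ in $\SL_2(\Z_2)$. It is abelian, and its elements are uniquely of the form $S^j(a+bS)$ with $j\in\Z/4$, $a\equiv1$ and $b\equiv0\pmod4$. The homomorphism $\varphi=(j,b/4)\bmod2$ is surjective, since $-15$ is a square in $\Z_2$. It extends to $B=O\,K(16)$, trivially on $K(16)$. Elements of trace $0$ in $B$ have $j$ odd and $2b\equiv0\pmod{16}$, so $\varphi(E)=\{(1,0)\}$. Take $D=Q_{16}$.
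\smallskip

(e) By Lemma \ref{Lem:trace}(c), applied with $m=2$ and then $m=3$, the set
\[
\Omega=\{x\in\cJ^+:\tr(Sx)\equiv0\pmod{16}\}
\]
is a group. It contains $K(16)$ and is normalized by $S$. By Lemma \ref{Lem:trace}(a), $F(x)=\tr(Sx)/16\bmod2$ is a quadratic form on $\Omega/\Omega^2$. Consider the elements
\[
x_0=-\begin{pmatrix}1&2\\2&5\end{pmatrix},\qquad y_0=\begin{pmatrix}5&0\\0&1/5\end{pmatrix},\qquad z=T^{16}
\]
of $\Omega$. We have $F(x_0)=F(y_0)=0$, $\tr(Sx_0y_0)=48/5$, and $F(xz)=F(x)+1$ for all $x\in\Omega$. So $F(x_0^uy_0^vz^w)=uv+w$. This shows that $x_0,y_0,z$ are independent in $\Omega/\Omega^2$. They form a basis, by Lemma \ref{Lem:rank} applied to $\pm\Omega$. Conjugation by $S$ inverts the symmetric matrices $x_0,y_0$ and preserves the radical $\langle z\rangle$ of the polar form. So it acts trivially on $\Omega/\Omega^2$.

Let $H\le\Omega$ be defined by $w=u+v$. Put $B=\langle S\rangle\ltimes H$, and define $\varphi:B\to\Z/2$ by $\varphi(S)=0$ and $\varphi|_H=u$. Its kernel contains $\Omega^2\ge K(32)$. On $H$ the form $F=uv+u+v$ vanishes only where $u=v=0$, so $\varphi$ is trivial on $E$.

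Suppose that $\psi:B\to\Z/4$ lifts $\varphi$. Put $x=x_0z$ and $y=y_0z$, which lie in $H$. Then
\[
k=(xSxS^{-1})(ySyS^{-1})^{-1}=(x_0zx_0^{-1})(y_0z^{-1}y_0^{-1})
=\begin{pmatrix}-31&16\\-64&33\end{pmatrix}T^{-400}.
\]
Hence $k\equiv\abcd{33}00{33}\equiv y_0^8\pmod{64}$. Both $y_0^8$ and $K(64)$ lie in $(\Omega^2)^2\le\ker\psi$, so $\psi(k)=0$. But $\psi(k)=2\psi(x)-2\psi(y)=2$. So $\varphi$ does not lift, and we take $D=\Z/4$.
\end{proof}

\begin{proof}[Proof of (ii), necessity]
Suppose that $N$ is divisible by none of (a)--(e), and that $-1$ is not a square in $G$. Reduce the odd components modulo $p$, and let $P$ be a Sylow $2$-subgroup of the resulting group. It has finite odd index, and it contains $K(2^s)$ if $s\ge1$. The transfer to $P$ sends the central element $-1$ to itself. So it suffices to find an odd quadratic character of $P$. There are at most three primes dividing $N$.
\smallskip

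\emph{One prime.} If it is odd, then $P=\{\pm1\}$. If it is $2$, we apply Proposition \ref{Prop:2adic}.
\smallskip

\emph{Three primes.} Here $s\le1$, and the odd components of $P$ lie in groups $Q_8$. For $\ell\mid N$, let $P_\ell\le P$ consist of the elements whose $\ell$-component is $\pm1$ (for odd $\ell$) or lies in $K(2)$ (for $\ell=2$). An element outside all three $P_\ell$ would be a square root of $-1$, after multiplication by an element of $K(2)$ if $s=1$. So $P$ is the union of the $P_\ell$.

If some $P_\ell$ equals $P$, then the $\ell$-component provides an odd character. Otherwise we use Scorza's theorem \cite{Sc}: if a group is the union of three proper subgroups, these are the kernels of three quadratic characters with trivial product. Each of these characters lifts to a homomorphism $P\to\Z/4$ sending $-1$ to $2$. For odd $\ell$ this is the projection to the $\ell$-component, and for $\ell=2$ it is $\tilde\eps$. The sum of the three lifts is an odd quadratic character.
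\smallskip

\emph{Two primes.} Let $B$ and $D$ be the two projections of $P$, with $D\le\SL_2(\F_p)$ and $p$ odd. By the case of one prime we may assume that $-1$ is a square in both. Let $E$ be the set of square roots of $-1$ in $B$. By Goursat's lemma,
\[
P=\{(b,d):\varphi(b)=dL\}
\]
for a normal subgroup $L$ of $D$ and a surjection $\varphi:B\to Q=D/L$. For $e\in E$ the coset $\varphi(e)$ contains no element of order $4$. If $L$ were trivial we would have $\varphi(e)^2=\varphi(-1)=-1$. So $-1\in L$ and $\varphi(e)^2=1$. Choose a cyclic subgroup $C$ of index at most $2$ in $D$ such that all elements outside $C$ have order $4$. There are two possibilities.
\begin{enumerate}
\item[($\alpha$)] $L=\{\pm1\}$. Then $\varphi(e)=1$ for all $e\in E$.
\item[($\beta$)] $|L|\ge4$. Then $\varphi(e)\ne1$, and the coset $\varphi(e)$ lies in $C$. So $L<C$, and $\varphi(e)$ is the unique involution of $C/L$. In particular $|C|\ge8$ and $p\equiv\pm1\pmod8$.
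\end{enumerate}
In both cases $L$ is cyclic, and $\varphi$ takes a constant central value on $E$.

Suppose that $N$ is odd. If $B$ and $D$ are cyclic, then $P^2$ consists of squares, so $-1\notin P^2$ and we are done. Otherwise, by symmetry, we may assume that $B$ is generalized quaternion. Then $E$ generates $B$ and contains a triple $e,e',ee'$. So $\varphi$ is trivial and $L=D$, which contradicts both ($\alpha$) and ($\beta$).

Suppose that $N$ is even. Increasing $s$ if necessary, we may assume that either $s=3$, or $s=4$ and $D\le Q_8$. It suffices to lift $\varphi$ to a homomorphism
\[
\psi:B\to D/L^2 .
\]
Indeed, $\chi(b,d)=\psi(b)^{-1}d\in L/L^2$ is then a quadratic character of $P$. In case ($\alpha$) we have $L^2=1$ and $\psi(-1)=\psi(e)^2=1$. In case ($\beta$) we have $-1\in L^2$, and $\psi(e)$ has order $4$ in $C/L^2$. Either way $\chi$ is odd.

Note that if $Q$ is cyclic, then so is $D$, and lifting $\varphi$ amounts to finding a square root of a character $B\to\C^\times$. If $Q$ is a four-group and ($\beta$) holds, then $D/L^2\cong\Dih_8$, and $\varphi(e)$ is the class of a rotation of order $4$.

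By Lemma \ref{Lem:sqrt} we may assume $S\in B$. Then $B\le\cI$, and either $B\le\cJ$ or $B=\cI$.

Let $B\le\cJ$, so that $B=\langle S\rangle\ltimes H$ with $H=B\cap\cJ^+$. We claim that
\begin{equation}\label{eq:ker}
x\in H,\quad\tr(Sx)\equiv0\pmod{2^s}\quad\Longrightarrow\quad\varphi(x)=1 .
\end{equation}
For $x=\abcd abcd$ we have $\tr(SxT^n)=\tr(Sx)+an$ with $a$ a unit. So $SxT^n\in E$ for some $n\in2^s\Z_2$. As $\varphi$ is constant on $E$ and trivial on $K(2^s)$, the claim follows.

Let $m\ge2$ be the least valuation of $\tr(Sx)$ on $H$. If $m\ge s$, then $\varphi$ factors through $\eps$, and $\tilde\eps$ gives the lift. Otherwise $m\le3$. Lemma \ref{Lem:trace} then gives $\lambda:H\to\Z/4$ with $\lambda(x)\equiv F(x)=2^{-m}\tr(Sx)\pmod2$, and we extend it to $B$ by $\lambda(S)=0$.

If $F(x)$ is even, then $\varphi(x)=1$. For $s=m+1$ this is \eqref{eq:ker}. The only other case is $m=2$, $s=4$, where $Q$ has exponent at most $2$. There $F(xy^2)\equiv F(x)+2F(y)\pmod4$, so \eqref{eq:ker} applies to $xy^2$ for a suitable $y\in H$.

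Hence $\varphi$ factors through $(\eps,\lambda\bmod2):B\to(\Z/2)^2$. If $Q$ is cyclic, a combination of $\tilde\eps$ and $\lambda$ lifts $\varphi$. If not, then $\varphi(S)\ne1$, so ($\beta$) holds, $s=3$ and $m=2$. Then $\lambda\bmod2$ is the restriction of $\theta$, and the homomorphism $\pi$ of Example \ref{ex:J} gives the lift.

Finally let $B=\cI$. Then $Q$ is generated by $\varphi(U)$ and the central element $\varphi(S)$, so it is cyclic or a four-group. If $Q$ is cyclic, choose a square root $\psi$ of $\varphi$ on the discrete group $I$. This is possible because $I$ has abelianization $\Z/4\times\Z$, generated by $S$ and $U$, and $\varphi(S)^2=1$. The preceding argument shows that $\varphi|_{\cJ}$ has a continuous square root. It differs from $\psi|_J$ by a quadratic character of the saturated group $J$. So $\psi$ has congruence kernel and extends to $\cI$.

If $Q$ is a four-group, then ($\beta$) holds. Define $\psi:I\to D/L^2\cong\Dih_8$ by sending $S$ to a rotation of order $4$ and $U$ to a reflection above $\varphi(U)$. It maps $\Gamma(2)=\langle-1,U,SUS^{-1}\rangle$ into a four-group. So its kernel contains the congruence group $\Gamma(2)^2$, and $\psi$ extends to the required lift on $\cI$.
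\end{proof}

\begin{thebibliography}{9}

\bibitem{CP} C.~J.~Cummins, S.~Pauli, \emph{Congruence subgroups of $\PSL(2,\Z)$ of genus less than or equal to $24$}, Experiment. Math. \textbf{12} (2003), 243--255.

\bibitem{HL} T.~Hamilton, D.~Loeffler, \emph{Congruence testing for odd subgroups of the modular group}, LMS J. Comput. Math. \textbf{17} (2014), 206--208.

\bibitem{H} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{K} I.~Kiming, \emph{Lifts of projective congruence groups, II}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3761--3770; arXiv:1112.6250.

\bibitem{KSV} I.~Kiming, M.~Sch\"utt, H.~A.~Verrill, \emph{Lifts of projective congruence groups}, J. London Math. Soc. (2) \textbf{83} (2011), 96--120; arXiv:0905.4798.

\bibitem{Sc} G.~Scorza, \emph{I gruppi che possono pensarsi come somma di tre loro sottogruppi}, Boll. Un. Mat. Ital. \textbf{5} (1926), 216--218.

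\bibitem{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{W} K.~Wohlfahrt, \emph{An extension of F.~Klein's level concept}, Illinois J. Math. \textbf{8} (1964), 529--535.

\end{thebibliography}

\end{document}
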